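# Age-Optimal Pipelining under Two-Way Delay: A Square-Root Law for Multi-Hop Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller at a sink obtains status updates by sending requests to a remote sampler, with at most $W$ requests active at a time. We study the minimum average age of information (AoI) when requests and updates cross any number of first-come first-served queues with arbitrary finite-variance service times. Let $L$ and $\sigma$ be the mean and standard deviation of the forward delay of a lone packet, $R$ and $\sigma_o$ those of its round trip, and $b$ the largest mean service time. For every path, the minimum lies between $L+\max\{b/2,R/(2W),\sigma/6\}$ and $L+\max\{b,R/W\}/2+5\sigma_o$. For long paths we determine it exactly to second order. It equals $L+(c(\rho)+o(1))\sigma$, where $\rho=\lim W\sigma/R$ and $c$ is a universal function defined by Brownian last-passage percolation. The converse covers controllers that observe the entire network, and periodically scheduled sampling attains it. A path of $n$ similar hops therefore needs order $\sqrt n$ active requests, although its bandwidth-delay product is of order $n$. For geometric service, we also derive the exact average AoI of the zero-wait policy for every window and path. On long paths its best window gives $L+1.537\sigma$, whereas the optimal constant is between $0.89$ and $1.15$.

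## I. Introduction

Remote monitoring and control depend on recent measurements. The age of information (AoI) quantifies this need as the time since the newest update held by the destination was generated [1].

When the sink requests its updates, both the request and the reply are delayed. If the next request must wait for the reply, a long round trip leaves the sink with stale information. Moltafet, Leinonen, Codreanu, and Yates [2] therefore proposed pipelining. With one geometric server in each direction, they showed that two active requests can outperform one.

This raises three questions for a general path. How many requests should be active? When should they be sent? How much does knowledge of the network state help? The same questions underlie the age control protocol of [3]. For deterministic servers the answer is to keep the bottleneck just busy, so that the number of packets in flight is the bandwidth-delay product. For random servers, the state of the associated Markov decision process includes every queue and the age of every packet. To our knowledge, its value has not been characterized for general paths.

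### A. Contributions

We allow any number of hops, different service distributions at different hops, and any limit $W$ on the number of active requests.

First, we bound the minimum average AoI for every path (Theorem 1). The bounds determine the AoI in excess of the path latency up to constant factors whenever the reverse jitter is at most a constant times the forward jitter. Here jitter means the standard deviation of the delay of a lone packet. For geometric servers no such restriction is needed (Corollary 1). The required number of active requests is of order
$$\frac{\text{round-trip time}}{\text{bottleneck service time}+\text{forward jitter}}.$$

Second, as the main result, we solve the control problem to second order on long paths (Theorem 2). The answer depends on the service distributions only through their means and variances. No causal policy beats periodically scheduled sampling at this order, even if it observes every queue without delay.

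Third, we extend the Zero-Wait-1 and Zero-Wait-2 formulas of [2] to all windows and all geometric paths (Theorem 3). We show that a fixed window without pacing is strictly suboptimal at second order, however it is tuned (Theorem 4).

### B. Organization

Section II reviews earlier work and Section III gives the model. Section IV treats optimal control, and Section V analyzes zero-wait policies. Section VI evaluates the constants and Section VII concludes. The longer proofs are in the Appendix.

## II. Related Work

For one server with immediate feedback, [4], [5] showed that waiting before sampling can reduce the AoI and found the optimal rules. The works [6], [7] obtained optimal rules under random two-way delay, within the class of stop-and-wait policies.

Several works go beyond stop-and-wait. The authors of [2] computed optimal policies numerically for one and two active requests. The work [8] showed that sampling before an acknowledgment can help. Wang [9] designed near-optimal schedulers for one forward and one backward queue, and [10] studied preemption of waiting packets. These works model the forward link by a single server.

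For multi-hop networks, [11] optimized scheduling inside the network, while [12], [13] analyzed the AoI of given update streams. The authors of [3] derived the bandwidth-delay rule for deterministic queues. They also observed experimentally that bottleneck rate and round-trip time may not predict the best update rate. The work [14] showed that periodic updates are best among renewal streams for one exponential server. Its counterpart for mean delay is classical and rests on convexity [15].

We use several ideas from queueing theory. The Brownian limit of long tandems is due to Glynn and Whitt [16]. It was related to random matrices in [17] and studied with periodic initial data in [18]. We also use the Brownian Burke theorem [19] and Kingman's bound [20]. Sojourn-time laws for cyclic memoryless networks are known [21], [22]. We derive the version needed here by the local argument familiar from stationary last-passage percolation [23].

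In contrast to these works, we optimize over all causal sampling policies on a path with many random servers. The main new step is a converse that handles both the nonconvexity of the AoI in the sampling times and their dependence on feedback.

## III. System Model and AoI Definition

### A. System Model

*1) Request Messaging and Status Updating:* Packet $i=1,2,\dots$ begins as a request sent at time $t_i$. It crosses the reverse hops $j=-r+1,\dots,0$, where $r\ge0$. The sampler then takes a sample at time $t_i'$. The update crosses the forward hops $j=1,\dots,n$ and reaches the sink at time $\bar t_i$.

Each hop is an initially empty first-come first-served queue with an unlimited buffer and no preemption. The service times $Y_{ij}>0$ are independent. The law of $Y_{ij}$ depends only on $j$ and has mean $m_j$ and variance $v_j<\infty$. Put $Z_{ij}=Y_{ij}-m_j$. A propagation delay can be represented by many short deterministic hops.

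*2) System Capacity:* At most $W\in\{1,2,\dots,\infty\}$ requests are active. That is, $t_i\ge\bar t_{i-W}$, with $\bar t_i=0$ for $i\le0$.

*3) Policy:* A policy chooses nondecreasing times $t_i$ and $t_i'$, possibly using an independent random seed. Sample $i$ cannot precede the arrival of request $i$. The sampler may wait, as in [6], [7]. It is *obedient*, as in [2], if it always samples on arrival.

The only information constraint is *causality*: changing the durations of services that have not begun strictly before time $t$ changes no decision in $[0,t]$. A policy may thus know every queue and even the remaining duration of every service in progress. Causality implies that $t_i'$ is a function of the seed, the reverse service times, and the forward service times of earlier packets.

*4) Path Parameters:* Define
$$L=\sum_{j\ge1}m_j,\qquad R=\sum_jm_j,\qquad b=\max_jm_j,\qquad p=\max\{b,R/W\},$$
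$$\sigma^2=\sum_{j\ge1}v_j,\qquad \sigma_r^2=\sum_{j\le0}v_j,\qquad \sigma_o^2=\sigma^2+\sigma_r^2 .$$

### B. AoI Definition

Let $N(t)=\max\{i\ge0:\bar t_i\le t\}$ and $t_0'=0$. The AoI is $\delta(t)=t-t'_{N(t)}$. Let $\Delta$ and $\underline\Delta$ be the upper and lower limits of $t^{-1}\int_0^t\delta(u)\,du$, and let $\Delta_W^*$ be the infimum of $\mathbb E[\Delta]$ over causal policies.

Our lower bounds hold almost surely for $\underline\Delta$. By Fatou's lemma they also hold for limits of expected averages. If all events occur at integer times, the slotted average AoI of [2] is $\Delta-1/2$.

Write $I_i=t_i'-t_{i-1}'$, $T_i=\bar t_i-t_i'$, and
$$Q_i=\int_{t'_{i-1}}^{t_i'}(\bar t_i-u)\,du=\tfrac12I_i^2+I_iT_i. \tag{1}$$
The age $\delta(t)$ is the length of the set of $u\in[0,t]$ such that no sample taken after $u$ has been delivered by time $t$. Fubini's theorem gives
$$\int_0^t\delta(u)\,du=\sum_{i\le N(t)}Q_i+\tfrac12\delta(t)^2. \tag{2}$$

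**Lemma 1.** Almost surely on $\{\underline\Delta<\infty\}$, there is a sequence $N\to\infty$ along which
$$\sum_{i\le N}Q_i\le(\underline\Delta+o(1))\,t_N',\qquad \sum_{i\le N}I_i^2\ge(p-o(1))\,t_N' .$$
The same holds for a renumbered subsequence of the packets, with the AoI computed from that subsequence alone.

*Proof.* Take times $t$ that realize $\underline\Delta$, and let $N=N(t)$. By (2), $\delta(t)=O(\sqrt t)$, so $\bar t_N\le t=(1+o(1))t_N'$. This gives the first claim.

Next, $\bar t_N\ge\sum_{i\le N}Y_{ij}$ for each $j$, and $W\bar t_N\ge\sum_{i\le N}\sum_jY_{ij}$. Hence $\liminf\bar t_N/N\ge p$, and passing to a subsequence of packets only increases $\bar t_N$. The second claim follows from $\sum_{i\le N}I_i^2\ge(t_N')^2/N$. ∎

## IV. Optimal Control for Average AoI Minimization

### A. The Paced-$W$ Policy

The *Paced-$W$* policy with period $\tau$ sends request $i$ at
$$t_i=\max\{i\tau,\ \bar t_{i-W}\}.$$
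The sampler is either obedient or uses a *guard time* $h\ge0$. In the latter case, it samples at time $i\tau+R-L+h$, or on arrival of request $i$ if that is later. Both versions use only local information.

### B. Arbitrary Paths

**Theorem 1.** For every path and every $W$,
$$L+\max\Big\{\frac p2,\ \frac\sigma6\Big\}\ \le\ \Delta_W^*\ \le\ L+\frac p2+5\sigma_o .$$
The lower bound holds almost surely under every causal policy. Paced-$W$ with $\tau=p+4\sigma_o$ and an obedient sampler meets the upper bound.

*Proof.* See Appendices A and B. ∎

For deterministic servers the bounds coincide, which recovers the window $R/b$. If $\sigma_r=O(\sigma)$, they show that $\Delta_W^*-L$ is of order $b+\sigma+R/W$. A window of order $\lceil R/(b+\sigma)\rceil$ is then necessary and sufficient to reach the smallest order of excess AoI.

### C. Long Paths

**Definition 1.** A sequence of systems with $\sigma>0$ is a *long-path sequence* with window parameter $\rho\in(0,\infty]$ if $b/\sigma\to0$, $\sigma_r/\sigma$ is bounded, $W\sigma/R\to\rho$, and
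$$\sigma^{-2}\sum_j\mathbb E\big[Z_{1j}^2;\ |Z_{1j}|>\epsilon\sigma\big]\to0\quad\text{for every }\epsilon>0. \tag{3}$$

Condition (3) is Lindeberg's condition. For example, the conditions on the path hold for $n\to\infty$ identical forward hops with any fixed service law of finite positive variance, and $O(n)$ identical reverse hops with a fixed law.

Let $B_0,B_1,\dots$ be independent standard Brownian motions, and set
$$G_k=\max_{0=s_{k+1}\le s_k\le\dots\le s_0=1}\ \sum_{l=0}^k\big(B_l(s_l)-B_l(s_{l+1})\big).$$
Define
$$w(x)=\mathbb E\Big[\sup_{k\ge0}(G_k-kx)\Big],\qquad c(\rho)=\min_{x\ge1/\rho}\Big\{\frac x2+w(x)\Big\},\qquad c^*=c(\infty). \tag{4}$$
Let $w_K$ denote $w$ with the supremum restricted to $k\le K$. The function $w$ is nonnegative and convex. It is finite for $x>0$ by Lemma 2 below, and it increases to $w(0)=\infty$ as $x\downarrow0$. The minimum in (4) is therefore attained.

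**Theorem 2.** Along every long-path sequence,
$$\Delta_W^*=L+\big(c(\rho)+o(1)\big)\sigma .$$
More precisely:

(a) Every causal policy satisfies $\underline\Delta\ge L+(c(\rho)-o(1))\sigma$ almost surely. The $o(1)$ term is deterministic and does not depend on the policy.

(b) Fix $x>1/\rho$ and $\epsilon>0$. Paced-$W$ with $\tau/\sigma\to x$ and a guard time equal to a large enough constant times $\sigma$ eventually satisfies $\Delta\le L+(x/2+w(x)+\epsilon)\sigma$ almost surely.

(c) If $\sigma_r/\sigma\to0$, the bound in (b) also holds with an obedient sampler.

*Proof.* See Appendices C–E. ∎

The converse rests on the following cancellation. The delay $T_i$ can be bounded below by looking back a random number $\kappa$ of packets, at the price of subtracting the last $\kappa$ sampling intervals. In (1), this creates negative cross terms $I_iI_{i-l}$. Their total is at most $\mathbb E[\kappa]\sum I_i^2$ in magnitude, so the term $\frac12\sum I_i^2$ absorbs them when $\mathbb E[\kappa]\le\frac12$. This inequality is exactly what the optimality condition for $x$ in (4) provides. Feedback cannot defeat the argument, because the preceding few packets have met only a vanishing share of their randomness when packet $i$ is sampled.

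**Remark 1.** The case $r=0$, $W=\infty$ includes every sender that times its own updates using acknowledgments, whatever their delay or content. On a long path, such feedback improves on the best periodic sampler by only $o(\sigma)$.

**Remark 2.** By [17], $(G_k)_{k\ge0}$ has the law of the largest eigenvalues of the successive leading minors of an infinite matrix from the Gaussian unitary ensemble. Thus $c^*$ is a random-matrix constant. The proofs do not use this fact.

To bound $c^*$, let $M_\rho=\max_{0\le s\le1}(\sqrt2B_0(s)+\rho s)$. For $y\ge0$, its tail is
$$\Pr(M_\rho>y)=\tfrac12\operatorname{erfc}\Big(\frac{y-\rho}2\Big)+\tfrac12e^{\rho y}\operatorname{erfc}\Big(\frac{y+\rho}2\Big). \tag{5}$$

**Lemma 2.** For $x>0$, we have $\mathbb E[(M_0-x)^+]\le w(x)\le\mathbb E[(M_{1/x}-x)^+]$. Consequently, $0.89<c^*<1.15$.

*Proof.* See Appendix F. ∎

## V. Average AoI Analysis

In this section $r,n\ge1$ and $W<\infty$. Hop $j$ has geometric service on $\{1,2,\dots\}$ with success probability $\mu_j\in(0,1)$. The *Zero-Wait-$W$* policy uses $t_i=\bar t_{i-W}$ and an obedient sampler. Denote its average AoI by $\Delta_W^{\rm ZW}$.

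### A. Zero-Wait-$W$: Arbitrary Paths

Let $(Y_j)$ and $(Y_j')$ be two independent copies of the service times of one packet. Put
$$C=\sum_jY_j,\qquad M=\max_{1\le j\le n}\Big(\sum_{l=1}^jY_l-\sum_{l=1}^{j-1}Y_l'\Big).$$
Let $\nu(z)$ count the ways to write the integer $z$ as an ordered sum of $W-1$ positive integers. For $W=1$, this means $\nu(z)=1_{\{z=0\}}$.

**Theorem 3.** The average AoI under Zero-Wait-$W$ is
$$\Delta_W^{\rm ZW}=L+\frac{\sum_{y\ge1}\mathbb E\big[\nu(C-y)\big(y^2/2+y(M-y)^+\big)\big]}{\mathbb E\binom CW}. \tag{6}$$

*Proof.* See Appendix G. ∎

For $r=n=1$ and $W=1,2$, subtracting $1/2$ gives the zero-wait formulas of [2].

**Corollary 1.** For every geometric path and every $W$,
$$\Delta_W^{\rm ZW}\ge L+\frac{\sigma^2}{2(b+R/W)},\qquad \min_{W'\le W}\Delta_{W'}^{\rm ZW}\le L+5\Big(b+\sigma+\frac RW\Big).$$

*Proof.* See Appendix H. ∎

The second inequality shows that the lower bound on $\Delta_W^*-L$ in Theorem 1 is tight up to an absolute constant for all geometric paths, whatever the reverse jitter.

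### B. Zero-Wait-$W$: Long Paths

**Theorem 4.** Along a long-path sequence with geometric hops and $\rho<\infty$, we have $\Delta_W^{\rm ZW}=L+(\psi(\rho)+o(1))\sigma$, where
$$\psi(\rho)=\rho+\Big(\frac1\rho-\rho-\frac{\rho^3}4\Big)\operatorname{erfc}\Big(\frac\rho2\Big)+\Big(1+\frac{\rho^2}2\Big)\frac{e^{-\rho^2/4}}{\sqrt\pi}. \tag{7}$$
The function $\psi$ is strictly convex, with minimum $\psi^*\approx1.537$ at $\rho\approx1.04$. Moreover, $\min_W\Delta_W^{\rm ZW}=L+(\psi^*+o(1))\sigma$.

*Proof.* See Appendix I. ∎

## VI. Numerical Results

The table compares the second-order constants. Its entries are evaluated from (5), (7), and Lemma 2. The bounds are rounded outward, and the upper bound uses $x=\max\{1/\rho,1.6\}$.

| $\rho=\lim W\sigma/R$ | $1/4$ | $1/2$ | $1$ | $2$ | $4$ |
|---|---|---|---|---|---|
| Optimal $c(\rho)$, lower bound | 2.00 | 1.10 | 0.89 | 0.89 | 0.89 |
| Optimal $c(\rho)$, upper bound | 2.01 | 1.19 | 1.15 | 1.15 | 1.15 |
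| Zero-wait $\psi(\rho)$ | 4.04 | 2.16 | 1.54 | 2.07 | 4.00 |

Even with its best window, zero-wait has over 33% more excess AoI than the optimum.

As an example, take $n$ geometric hops in each direction, all with the same rate $\mu$. Every stop-and-wait policy has average AoI at least $2L$, by Theorem 1. Zero-wait with the bandwidth-delay window $W=2n$ has average AoI at least $(1+(1-\mu)/4)L$, by Corollary 1. Both lose a constant fraction of $L$. A window of order $\sqrt n$ achieves $L+O(\sqrt n)$, and no policy improves on this order.

## VII. Conclusions

The appropriate amount of pipelining is governed by the sum of the bottleneck service time and the forward jitter. On long paths the jitter dominates. The minimum average AoI then has a universal second-order term, and periodically scheduled sampling attains it.

One case of the second-order problem remains open: an obedient sampler whose reverse jitter is comparable to the forward jitter. Theorem 1 gives the order of the excess AoI there, and for geometric hops the constant lies between $c(\rho)$ and $\min_{\rho'\le\rho}\psi(\rho')$. Other open directions are nonlinear age penalties and service times correlated by cross traffic.

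## VIII. Appendix

Throughout, $X_i=\sum_{j\ge1}Z_{ij}$, so that $T_i\ge L+X_i$. We use the martingale strong law in the following form. If each weight $a_i$ is a function of the seed, the reverse service times, and the forward service times of earlier packets, then almost surely
$$\sum_{i\le N}a_iX_i=o\Big(\sum_{i\le N}a_i^2\Big)+O(1). \tag{8}$$
Packets selected using only this information still have i.i.d. forward service vectors. If a selection below terminates, then $\underline\Delta=\infty$ and there is nothing to prove on that event.

### A. Proof of the Lower Bound in Theorem 1

Let $\eta=\underline\Delta-L$. Equation (1), Lemma 1, and (8) with $a_i=I_i$ give $\eta\ge p/2$. In particular, $b\le2\eta$. Now assume $\sigma>0$, write $X=X_1$, and put $s=\|X^+\|_2>0$.

*Step 1: $\eta\ge(\sqrt2-1)s$.* Set $i_1=1$. Let $i_{k+1}$ be the first index after $i_k$ for which
$$D_k:=t'_{i_{k+1}}-t'_{i_k}-X_{i_k}^+\ge0 .$$
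Consider the integrand in (1) on $[t'_{i_k},t'_{i_{k+1}})$. During the first $X_{i_k}^+$ time units, the relevant delivery time is at least $\bar t_{i_k}\ge t'_{i_k}+L+X_{i_k}$. During the remaining $D_k$ units, it is $\bar t_{i_{k+1}}$. The interval therefore contributes at least $L$ times its length, plus
$$\tfrac12(X_{i_k}^+)^2+\tfrac12D_k^2+D_kX_{i_{k+1}} .$$
By (8), the sum of the last terms is $o(\sum D_k^2)+O(1)$.

Fix $0<\beta<(\sqrt2-1)s$. For small $\epsilon>0$,
$$(\tfrac12-\epsilon)D_k^2\ge\beta D_k-\frac{\beta^2}{2-4\epsilon},\qquad \mathbb E\big[\tfrac12(X^+)^2-\beta X^+\big]\ge\frac{s^2}2-\beta s>\frac{\beta^2}{2-4\epsilon}.$$
The strong law gives $\sum_{i\le i_k}Q_i\ge(L+\beta)t'_{i_k}-O(1)$. For $i_k\le N<i_{k+1}$, we have $t_N'\le t'_{i_k}+X_{i_k}^+=(1+o(1))t'_{i_k}$, because $t'_{i_k}$ grows at least linearly in $k$. Lemma 1 now gives $\eta\ge\beta$.

*Step 2: Comparison of $s$ and $\sigma$.* Write $Z_j=Z_{1j}$ and $X_{(j)}=X-Z_j$. Since $Z_j\ge-b$, we have $X^-\le X_{(j)}^-+b$. By independence,
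$$\mathbb E[(X^-)^3]=\sum_{j\ge1}\mathbb E\big[-Z_j\big((X^-)^2-(X_{(j)}^-)^2\big)\big]\le\sum_{j\ge1}v_j\big(2\mathbb E[X_{(j)}^-]+b\big).$$
Jensen's inequality gives $\mathbb E[X_{(j)}^-]\le\mathbb E[X^-]=\mathbb E[X^+]\le s$. By Cauchy–Schwarz,
$$\sigma^2-s^2=\mathbb E[(X^-)^2]\le\sigma\sqrt{s(2s+b)} .$$
Substituting $s\le2.5\eta$ and $b\le2\eta$ gives $\sigma(\sigma-4.2\eta)\le6.25\eta^2$. Hence $\sigma\le6\eta$. ∎

### B. Proof of the Upper Bound in Theorem 1

Under Paced-$W$, unrolling the queueing recursions expresses $\bar t_i$ as the largest value of a *chain*. A chain is a sequence of (packet, hop) cells ending at $(i,n)$. Its steps have the forms
$$(i',j)\to(i',j+1),\qquad (i',j)\to(i'+1,j),\qquad (i',n)\to(i'+W,-r+1).$$
We call the last step a *wrap*. A chain of *depth* $k$ starts at $(i-k,-r+1)$ at time $(i-k)\tau$. If a guard time is used, it may instead start at $(i-k,1)$ at time $(i-k)\tau+R-L+h$. Its value is its starting time plus the service times of its cells. For an obedient sampler, put $h=0$ in the bounds below.

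Extend the service times independently to $i\le0$. For $a,d\ge0$, define
$$\xi_i(a)=\max_{\mathcal J}\sum_{j\in\mathcal J}(Z_{ij}-av_j),\qquad \Lambda_i(a,d)=\sup_{k\ge0}\Big\{\sum_{l=0}^k\xi_{i-l}(a)-kd\Big\},$$
where $\mathcal J$ ranges over intervals of hops, including the empty one. Note that $0\le\Lambda_{i+1}\le\Lambda_i+\xi_{i+1}$.

**Lemma 3.**

(a) $\|\xi_i(0)\|_2\le2\sigma_o$.

(b) If $\|\xi_i(a)\|_2\le q$ and $d\ge2q$, then $\mathbb E[\Lambda_i(a,d)]\le q$.

(c) Let $R_a=R+a\sigma_o^2$ and $p_a=\max\{\max_j(m_j+av_j),R_a/W\}$. A chain of depth $k$ has value at most
$$i\tau+R_a+h+\sum_{l=0}^k\xi_{i-l}(a)-k(\tau-p_a).$$

*Proof.* (a) Starting from zero, let $H_j=(H_{j-1}+Z_{ij})^+$. This is a nonnegative submartingale with $\mathbb E[H_j^2]\le\mathbb E[H_{j-1}^2]+v_j$ and $\max_jH_j=\xi_i(0)$. Apply Doob's inequality.

(b) The case $q=0$ is trivial. Let $x=\mathbb E[\xi_i(a)]\le q$. Kingman's bound [20] states that the expected supremum of a random walk with negative drift is at most the step variance divided by twice the absolute drift. Thus
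$$\mathbb E[\Lambda_i]\le x+\frac{q^2-x^2}{2(2q-x)}\le q .$$

(c) Split each service time as $(m_j+av_j)+(Z_{i'j}-av_j)$. A chain visits each packet in at most one interval of hops, so the second parts sum to at most $\sum_{l=0}^k\xi_{i-l}(a)$. If it has $u$ wraps, it has $k-uW$ steps within a hop. The first parts then sum to at most $(u+1)R_a+(k-uW)p_a\le R_a+kp_a$. A start at the sampler omits first parts totaling at least $R-L$ and adds $R-L+h$. ∎

**Lemma 4.** Let $(\theta_i,e_i)$ be a nonnegative stationary ergodic sequence and $s$ a constant. If $\bar t_i\le i\tau+\theta_i$ and $t_i'\ge i\tau+s-e_i$ for all $i\ge1$, then almost surely
$$\Delta\le\frac\tau2+\mathbb E[\theta_1]-s+\frac1\tau\mathbb E\big[e_1(\tau+\theta_2-\theta_1)^+\big].$$

*Proof.* Let $i(t)$ be the largest $i\ge1$ with $i\tau+\theta_i\le t$, or zero if there is none. After a finite time, $\delta(t)\le t-i(t)\tau-s+e_{i(t)}$. Since $i(t)$ is at least the number of such indices,
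$$\int_0^{N\tau}(t-i(t)\tau)\,dt\le\frac{N^2\tau^2}2-\tau\sum_{i\le N}(N\tau-i\tau-\theta_i)=\frac{N\tau^2}2+\tau\sum_{i\le N}\theta_i .$$
Also, $i(t)\le N$ on $[0,N\tau]$, and $i(t)=i$ for at most $(\tau+\theta_{i+1}-\theta_i)^+$ time units. Apply the ergodic theorem. ∎

Now take an obedient sampler and $\tau=p+4\sigma_o$. By Lemma 3(c), we may apply Lemma 4 with
$$\theta_i=R+\Lambda_i(0,4\sigma_o),\qquad s=R-L,\qquad e_i=\Big(\sum_{j\le0}Z_{ij}\Big)^- .$$
Here $\mathbb E[\theta_1]\le R+2\sigma_o$ and $\mathbb E[e_1]\le\sigma_r/2$. Moreover, $\theta_2-\theta_1\le\xi_2(0)$, which is independent of $e_1$ and has mean at most $\tau/2$. Therefore
$$\Delta\le L+\frac\tau2+2\sigma_o+\frac34\sigma_r\le L+\frac p2+5\sigma_o. \qquad ∎$$

### C. Limits along Long Paths

In Appendices C–E, time is scaled so that $\sigma=1$. Then $b\to0$, $\max_jv_j\to0$, and $p\to1/\rho$. Define
$$G_{i,k}=\max_{1=j_{k+1}\le j_k\le\dots\le j_0=n}\ \sum_{l=0}^k\ \sum_{j=j_{l+1}}^{j_l}Z_{i-l,j}. \tag{9}$$

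**Lemma 5.** Along a long-path sequence:

(a) For fixed $K$, $\mathbb E[\max_{k\le K}(G_{i,k}-kx)]\to w_K(x)$, locally uniformly in $x$. This remains true if initial forward hops of total variance $o(1)$ are deleted.

(b) $\lim_{a\to\infty}\limsup\|\xi_i(a)\|_2=0$.

(c) There are indices $J$ with $\sum_{j=1}^Jv_j\to0$ and $L_J:=\sum_{j=1}^Jm_j\to\infty$. In particular, $R\to\infty$ and $W\to\infty$.

*Proof.* By (3) and the functional central limit theorem, the partial sums of $(Z_{ij})_j$, indexed by accumulated variance, converge to Brownian motion. Different packets give independent limits. We pass to subsequences on which $\sigma_o$ converges when needed.

(a) As in [16], (9) is a continuous functional of these processes, up to an error bounded by a constant times $\max_{l\le K,\,j}|Z_{i-l,j}|$. This error tends to zero in probability by (3). The variables (9) are bounded in $L^2$ by Doob's inequality, so the expectations converge. They are $K$-Lipschitz in $x$. Deleting hops of variance $o(1)$ does not change the limit.

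(b) Let $S$ be the sum of $Z_{ij}$ over all hops, and $S^*$ the largest absolute partial sum. The variables $S^2$ are uniformly integrable, since $S$ converges in law together with its variance. Doob's inequality gives $\|(S^*-y)^+\|_2\le2\|(|S|-y)^+\|_2$ for $y\ge0$. As $\xi_i(a)\le2S^*$, the variables $\xi_i(a)^2$ are uniformly integrable. Hence $\|\xi_i(a)\|_2$ converges to the $L^2$ norm of
$$\sup_{s\le t}\big(B_0(t)-B_0(s)-a(t-s)\big),$$
taken over a bounded time interval. This norm tends to zero as $a\to\infty$, by path continuity and dominated convergence.

(c) Fix $u\in(0,1)$ and let $J$ be the first hop at which the accumulated forward variance reaches $u$. Then $\sum_{j=1}^JZ_{ij}$ converges to a nondegenerate Gaussian, but it is at least $-L_J$. Hence $L_J\to\infty$. Now let $u\downarrow0$ sufficiently slowly. Finally, $R\ge L_J$ and $R/W$ is bounded. ∎

### D. Proof of Theorem 2(a)

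Fix $\epsilon\in(0,1/4)$ and $K\ge1$, and put $\alpha=\frac12-\epsilon$ and $H=4K(K+1)/\epsilon$. Choose $J$ by Lemma 5(c). Call hops $1,\dots,J$ *early* and hops $J+1,\dots,n$ *late*. Let $U_i=\sum_{j=1}^JZ_{ij}$. Far enough along the sequence, $L_J\ge KH+1$ and $\mathbb E|U_1|\le\epsilon$. Also, $\pi:=\Pr(|U_1|>\epsilon)\to0$. Fix such a system and any causal policy.

*Step 1: Thinning.* Keep a packet if its sampling time is at least $\epsilon$ after that of the last kept packet, starting from $t_0'=0$. Ignoring the other packets at the sink increases the AoI by at most $\epsilon$. From now on, $i$ indexes the kept packets, so $I_i\ge\epsilon$.

Let $\Gamma_{i,k}$ be (9) computed on the kept packets and the late hops. Follow packet $i-k$ through the early hops, and then follow a maximizing path for $\Gamma_{i,k}$. This route visits every forward hop, so its mean service times sum to at least $L$. First-come first-served order gives
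$$T_i\ge L+U_{i-k}+\Gamma_{i,k}-\sum_{l=0}^{k-1}I_{i-l},\qquad 0\le k\le K<i. \tag{10}$$

*Step 2: The look-back index.* Let $g(x)=\mathbb E[\max_{k\le K}(\Gamma_{i,k}-kx)]$, and let $x^*$ minimize $\alpha x+g(x)$ over $x\ge p$. Let $\kappa^-$ and $\kappa^+$ be the smallest and largest maximizing indices at $x^*$. The convex function $g$ has right derivative $-\mathbb E[\kappa^-]$ and left derivative $-\mathbb E[\kappa^+]$ there. Thus $\mathbb E[\kappa^-]\le\alpha$, and $\mathbb E[\kappa^+]\ge\alpha$ if $x^*>p$.

If $x^*=p$, take $\kappa_i=\kappa^-$. Otherwise, choose between $\kappa^-$ and $\kappa^+$ by an independent coin so that $\mathbb E[\kappa_i]=\alpha$. With $\bar\kappa=\mathbb E[\kappa_i]$ and $\gamma=\mathbb E[\Gamma_{i,\kappa_i}]$, both cases give
$$\bar\kappa\le\alpha,\qquad \gamma+(\alpha-\bar\kappa)p=\min_{x\ge p}\{\alpha x+g(x)\}. \tag{11}$$
We have $\gamma\ge0$ because $\Gamma_{i,\kappa_i}\ge\Gamma_{i,0}$. Lemma 3(a), applied to the late hops, gives $\gamma\le2(K+1)$. Put $q_l=\Pr(\kappa_i>l)$, so that $\sum_lq_l=\bar\kappa$.

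*Step 3: Removing the effect of feedback.* For $i>K$, define
$$A_i=\{I_{i-l}\le H\text{ for }0\le l<K\}\cap\{|U_{i-k}|\le\epsilon\text{ for }1\le k\le K\},$$
and let $A_i$ be empty for $i\le K$. Let $\Xi_i$ consist of the late service times of packets $i-K,\dots,i-1$ and all forward service times of packet $i$. On $A_i$, none of these services begins before $t_i'$. Indeed, for $1\le k\le K$, packet $i-k$ leaves hop $J$ no earlier than
$$t'_{i-k}+L_J-\epsilon\ge t_i'-KH+L_J-\epsilon>t_i' .$$

Let $\mathcal G_i$ be generated by the seed, the reverse service times, the forward service times of all original packets preceding kept packet $i-K$, and the coins with index below $i-K$. We claim that, given $\mathcal G_i$, the event $A_i$, and $I_{i-K+1},\dots,I_i$, the vector $\Xi_i$ has its original product law.

To see this, fix the original indices of kept packets $i-K,\dots,i$. Consider the event that these are their indices and that $A_i$ holds. On this event, changing the coordinates in $\Xi_i$ changes no sampling time up to $t_i'$, by causality. It also leaves $U_{i-K},\dots,U_{i-1}$ unchanged. The event, and the sampling intervals on it, are therefore functions of the other independent coordinates. Summing over the possible original indices proves the claim.

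On $A_i$, (10) gives $T_i-L\ge\Phi_i$, where
$$\Phi_i=-\epsilon-|U_i|+\Gamma_{i,\kappa_i}-\sum_{l<\kappa_i}I_{i-l}.$$
By the claim, its conditional mean is
$$\bar\Phi_i=-\epsilon-\mathbb E|U_1|+\gamma-\sum_{l<K}q_lI_{i-l}.$$
The variables $1_{A_i}I_i(\Phi_i-\bar\Phi_i)$ are bounded in $L^2$, have mean zero given $\mathcal G_i$, and are $\mathcal G_{i+K+1}$-measurable. They form martingale differences along each residue class modulo $K+1$. Their sum up to $N$ is therefore $o(N)$ almost surely.

*Step 4: Summation.* Let $S_N=\sum_{i\le N}I_i^2\ge\epsilon^2N$. On $A_i^c$, use $T_i\ge L+X_i$ and (8) with $a_i=1_{A_i^c}I_i$. With Step 3, this gives
$$\sum_{i\le N}Q_i-Lt_N'\ge\big(\tfrac12-o(1)\big)S_N+\sum_{i\le N}1_{A_i}I_i\Big(\gamma-2\epsilon-\sum_{l<K}q_lI_{i-l}\Big).$$
Since $\sum_{l<i\le N}I_iI_{i-l}\le S_N$ for each $l$, the right side is at least
$$\big(\tfrac12-\bar\kappa-o(1)\big)S_N+(\gamma-2\epsilon)t_N'-\gamma\sum_{i\le N}1_{A_i^c}I_i. \tag{12}$$

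Suppose $i>K$ and $A_i$ fails. If $I_{i-l}>H$ for some $l<K$, then $I_i\le I_iI_{i-l}/H$. Otherwise $I_i\le H$ and $|U_{i-k}|>\epsilon$ for some $1\le k\le K$. Therefore
$$\sum_{i\le N}1_{A_i^c}I_i\le\frac KHS_N+HK(\pi+o(1))N .$$
We have $\gamma K/H\le\epsilon/2$ and $N\le t_N'/\epsilon$. After substitution in (12), the coefficient of $S_N$ is eventually at least $\alpha-\bar\kappa\ge0$. Apply Lemma 1 to the kept packets, use (11), and subtract the cost $\epsilon$ of thinning. For the original policy, almost surely,
$$\underline\Delta-L\ge\min_{x\ge p}\{\alpha x+g(x)\}-3\epsilon-\frac{2K(K+1)H\pi}\epsilon. \tag{13}$$

*Step 5: Limits.* The right side of (13) does not depend on the policy. Since $g\ge0$, its minimizers stay bounded. By Lemma 5(a), it converges along the long-path sequence to
$$\min_{x\ge1/\rho}\{(\tfrac12-\epsilon)x+w_K(x)\}-3\epsilon .$$
As $K\uparrow\infty$ and $\epsilon\downarrow0$, the continuous functions in braces increase to $x/2+w(x)$, and all are at least $x/4$. By compactness, their minima converge to $c(\rho)$. ∎

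### E. Proof of Theorem 2(b) and (c)

Put $d=(x-1/\rho)/4$, and assume without loss of generality that $\epsilon\le d/2$. By Lemma 5(b), fix $a$ such that eventually $\|\xi_i(a)\|_2\le\epsilon$. Then $\Lambda_i=\Lambda_i(a,d)$ has mean at most $\epsilon$. Since $W\to\infty$, we have $p_a\to1/\rho$, so eventually $\tau-p_a\ge2d$. Choose $K$ so that $y:=Kd-a\sigma_o^2\ge1/\epsilon$ throughout the sequence.

By Lemma 3(c), chains of depth greater than $K$ have value at most $i\tau+R+h+\Lambda_i-y$.

Eventually $W>K$, so chains of depth at most $K$ do not wrap. Let $\xi_i^r$ be $\xi_i(0)$ computed on the reverse hops only. Splitting such a chain at the sampler bounds its value by $i\tau+R+h+V_i+F_i$, where
$$V_i=\max_{k\le K}(G_{i,k}-k\tau),\qquad F_i=Kb+\Big(\sum_{l=0}^K\xi^r_{i-l}-h\Big)^+ .$$
Thus $\bar t_i\le i\tau+\theta_i$ with $\theta_i=R+h+\max\{V_i+F_i,\Lambda_i-y\}$.

Since $V_i\ge X_i$ and $\mathbb E[(-y-X_i)^+]\le1/(4y)\le\epsilon$, Lemma 5(a) gives
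$$\mathbb E[\theta_i]\le R+h+\mathbb E[V_i]+\mathbb E[F_i]+2\epsilon\le R+h+w(x)+\mathbb E[F_i]+2\epsilon+o(1).$$

For (b), $\|\xi_i^r\|_2\le2\sigma_r$ is bounded. A large fixed $h$ therefore gives $\mathbb E[F_i]\le\epsilon+o(1)$. Lemma 4 with $s=R-L+h$ and $e_i=0$ yields
$$\Delta\le L+x/2+w(x)+3\epsilon+o(1).$$

For (c), take $h=0$, so that $\|F_i\|_2\to0$. Use Lemma 4 with $s=R-L$ and $e_i=(\sum_{j\le0}Z_{ij})^-$. Then $\|e_1\|_2\le\sigma_r\to0$, while
$$(\theta_2-\theta_1)^+\le|V_2+F_2-V_1-F_1|+\xi_2(a)$$
is bounded in $L^2$. The last term in Lemma 4 vanishes by Cauchy–Schwarz.

As $\epsilon$ is arbitrary, (b) and (c) follow. Optimizing over $x>1/\rho$ and using the continuity of $w$ completes the proof of Theorem 2. ∎

### F. Proof of Lemma 2

The difference $G_1-G_0$ has the law of $M_0$. Hence $w(x)\ge w_1(x)=\mathbb E[(M_0-x)^+]$.

For the upper bound we use the Brownian Burke theorem [19] in the following form. Let $\beta$ be a standard Brownian motion with drift $\rho>0$, $B$ a standard Brownian motion, and $E$ exponential with mean $1/\rho$, all independent. Then
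$$s\mapsto B(s)+\Big(\max_{u\le s}\big(\beta(u)-B(u)\big)-E\Big)^+ \tag{14}$$
is a standard Brownian motion with drift $\rho$.

Let $E_0=x$, and let $E_1,E_2,\dots$ be independent exponentials with mean $x$. Set $\beta_K(s)=B_K(s)+s/x$. For $l=K-1,\dots,0$, define $\beta_l$ by applying (14) to $(\beta_{l+1},B_l,E_l)$. Unrolling gives
$$\beta_0(1)\ge\max_{k\le K}\Big(G_k-\sum_{l<k}E_l\Big).$$
By Jensen's inequality, $\mathbb E[\beta_0(1)]\ge w_K(x)$. By the Burke theorem, $\beta_1$ is a Brownian motion with drift $1/x$, independent of $B_0$. Hence $\mathbb E[\beta_0(1)]=\mathbb E[(M_{1/x}-x)^+]$. Let $K\to\infty$.

The function $x/2+\mathbb E[(M_0-x)^+]$ is minimized at the median of $M_0$, where its value is $0.898\ldots$. At $x=1.6$, integrating (5) gives $x/2+\mathbb E[(M_{1/x}-x)^+]=1.146\ldots$. ∎

### G. Proof of Theorem 3

For $i>W$, consider the Markov chain whose state consists of:

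- the sojourn times $S_j$ of packet $i$ at the reverse hops and of packet $i-1$ at the forward hops;
- $W$ gaps, namely $I_i$ and $\bar t_{i-l}-\bar t_{i-l-1}$ for $1\le l<W$.

All coordinates are positive integers. Since $t_i=\bar t_{i-W}$, the gaps sum to $\sum_jS_j$. Give each such state the weight $\prod_j\mu_j(1-\mu_j)^{S_j-1}$. The total weight is $\mathbb E\binom{C-1}{W-1}<\infty$.

*Invariance.* Suppose a packet enters hop $j$ a gap $g$ behind its predecessor, whose sojourn time there is $S$. If its service time is $Y$, the departure gap and the new sojourn time are
$$g'=Y+(g-S)^+,\qquad S'=Y+(S-g)^+ .$$
This move keeps $g-S$ and replaces $\min\{g,S\}$ by $Y$. Under our weights, given $g-S$ and all other coordinates, $\min\{g,S\}$ is already geometric with parameter $\mu_j$. The move therefore preserves the weights.

One transition of the chain passes the gap $I_i$ through the forward hops. It then passes the oldest sink gap, which equals $t_{i+1}-t_i$, through the reverse hops and relabels the gaps. The weights are symmetric in the gaps, so they are invariant.

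*Irreducibility.* Let subsequent services take one slot, except at hop 1, where they take $r+n$ slots. After finitely many packets, waiting occurs only at hop 1, and the chain reaches a fixed state. That state is thus accessible from every state. As the finite invariant measure has full support, the chain is irreducible and positive recurrent.

*The average.* The queueing recursions give $T_i=\sum_{j\ge1}Y_{ij}+(M_i-I_i)^+$, where
$$M_i=\max_{1\le j\le n}\Big(\sum_{l=1}^jS_l-\sum_{l=1}^{j-1}Y_{il}\Big).$$
The forward service times of packet $i$ are independent of the state. Given $(S_j)$ and $I_i=y$, the other gaps can be chosen in $\nu(\sum_jS_j-y)$ ways. By (2) and the ergodic theorem, $\Delta_W^{\rm ZW}=\mathbb E[Q_i]/\mathbb E[I_i]$ in stationarity. The identity $\sum_yy\,\nu(C-y)=\binom CW$ gives (6). ∎

### H. Proof of Corollary 1

Let $\langle\cdot\rangle_k$ denote expectation after reweighting by $\binom Ck$, and put $\lambda_k=\mathbb E\binom C{k-1}/\mathbb E\binom Ck$. For a geometric variable $Y$ with mean $m$, shifting the summation index gives
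$$\mathbb E[(Y-m)F(Y)]=(m-1)\mathbb E\big[Y(F(Y+1)-F(Y))\big].$$
This identity and $k\binom Ck=(C-k+1)\binom C{k-1}$ yield
$$\langle Y_j\rangle_k-m_j=\lambda_k(m_j-1)\langle Y_j\rangle_{k-1},\qquad k=\lambda_k\big(\langle C\rangle_{k-1}-k+1\big). \tag{15}$$
In particular, $\langle Y_j\rangle_k\ge m_j$. Recall that $v_j=m_j(m_j-1)$.

*Lower bound.* Let $z=\langle C\rangle_{W-1}$. Reweighting by an increasing function of $C$ raises its mean, so (15) gives $z\le\langle C\rangle_W\le R+\lambda_Wbz$ and $W\le\lambda_Wz$. Hence $\lambda_W\ge1/(b+R/W)$. Since $y/2+(M-y)^+\ge M/2$, (6) gives
$$2(\Delta_W^{\rm ZW}-L)\ge\langle M\rangle_W\ge\sum_{j\ge1}(\langle Y_j\rangle_W-m_j)\ge\lambda_W\sigma^2 .$$

*Upper bound.* First suppose $W\le R/(2b)$. By (15), $\lambda_k\le1/(R/W-1)$ for $k\le W$. Induction on $k$ gives
$$\langle Y_j\rangle_W-m_j\le\frac{v_j}{R/W-b}.$$
As $\sigma_o^2\le bR$, it follows that $\langle C\rangle_W\le2R$.

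Without reweighting, $M$ is at most $b$ plus the maximum partial sum of independent centered variables with total variance at most $2\sigma^2$. The recursion in the proof of Lemma 3(a), run in reverse order, gives $\mathbb E[M]\le b+\sqrt2\sigma$. The weight $\binom CW$ increases in each $Y_j$, so by Harris's inequality the reweighted vector stochastically dominates the original. Coupling them gives
$$\langle M\rangle_W\le\mathbb E[M]+\sum_{j\ge1}(\langle Y_j\rangle_W-m_j).$$
Finally,
$$\sum_y\frac{y^2}2\nu(C-y)=\binom CW\Big(\frac{C+1}{W+1}-\frac12\Big)\le\binom CW\frac C{W+1}.$$
Substitution in (6) yields
$$\Delta_W^{\rm ZW}-L\le\frac{2R}{W+1}+b+\sqrt2\sigma+\frac{\sigma^2}{R/W-b}.$$

For general $W$, if $R\ge2b+\sigma$, apply this bound with $W'=\min\{W,\lfloor R/(2b+\sigma)\rfloor\}$. It gives at most $2R/W+5b+5\sigma$. Otherwise use $W'=1$, for which the excess AoI is $\mathbb E[C^2]/(2R)\le(R+b)/2\le(3b+\sigma)/2$. ∎

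### I. Proof of Theorem 4

Here $b>1$, so $\sigma\to\infty$ and $W/R\to0$. By Lemma 5(c), $W\to\infty$ and $\sigma/R\to0$.

The ratio $\nu(z+1)/\nu(z)=z/(z-W+2)$ decreases for $z\ge W-1$. Let $z_0=\lceil R\rceil$ and $\lambda=\log(\nu(z_0+1)/\nu(z_0))$. Then $\lambda\sigma\to\rho$ and
$$\nu(z)/\nu(z_0)\le e^{\lambda(z-z_0)}\quad\text{for all }z .$$
Moreover, $\nu(z)/\nu(z_0)\to e^{\rho u}$ whenever $(z-R)/\sigma\to u$.

Pass to a subsequence on which $\sigma_r/\sigma$ converges. The pair $(M,C-R)/\sigma$ converges in law to
$$\Big(\max_{s\le1}\big(B_0(s)-B_1(s)\big),\ B_0(1)+\zeta\Big),$$
where $\zeta$ is an independent, possibly degenerate, Gaussian variable.

Write the denominator of (6) as $\mathbb E[\sum_yy\,\nu(C-y)]$. Divide the numerator by $\sigma^3\nu(z_0)$ and the denominator by $\sigma^2\nu(z_0)$. The sums over $y$ become Riemann sums, each bounded by a constant times $(1+M/\sigma)e^{\lambda(C-R)}$.

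This bound is uniformly integrable. Indeed, $M/\sigma$ is bounded in $L^2$. Also, differentiating the geometric log-moment generating function twice gives $\log\mathbb E[e^{uZ_{1j}}]\le u^2v_j$ for $0\le u\le1/(8b)$, so $e^{\lambda(C-R)}$ is bounded in $L^4$.

We may therefore pass to the limit. The factor involving $\zeta$ cancels, and the weight $e^{\rho B_0(1)}$ gives $B_0$ drift $\rho$ by the Cameron–Martin formula. Hence
$$\frac{\Delta_W^{\rm ZW}-L}\sigma\to\frac1\rho+\int_0^\infty\rho^2ye^{-\rho y}\,\mathbb E[(M_\rho-y)^+]\,dy=\frac1\rho+\int_0^\infty\big(1-(1+\rho y)e^{-\rho y}\big)\Pr(M_\rho>y)\,dy .$$
Inserting (5) and integrating by parts gives (7).

Differentiation gives
$$\psi''(\rho)=\Big(\frac2{\rho^3}-\frac{3\rho}2\Big)\operatorname{erfc}\Big(\frac\rho2\Big)+\Big(\frac2{\rho^2}+3\Big)\frac{e^{-\rho^2/4}}{\sqrt\pi}.$$
This is positive because $\operatorname{erfc}(u)<e^{-u^2}/(u\sqrt\pi)$. Solving $\psi'=0$ gives the stated numerical values.

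Finally, $(\Delta_W^{\rm ZW}-L)/\sigma\to\infty$ if $W\sigma/R\to0$, by Theorem 1, and also if $W\sigma/R\to\infty$, by Corollary 1. Taking subsequences proves the claim about the best window. ∎
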